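\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\I{\mathcal{I}}
\def\A{\mathcal{A}}
\def\E{\mathcal{E}}
\def\RR{\mathcal{R}}
\def\V{\mathcal{V}}
\def\one{\mathbf{1}}
\def\Sol{\mathrm{Sol}}

\title[Universality for arrangements of minors]
{Universality for arrangements of minors in the positive Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the problem of Farber and Postnikov on describing the possible
orderings of Pl\"ucker coordinates on the positive Grassmannian. They
classified the collections of largest minors and, in rank at most three, the
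collections of smallest minors. We show that in general smallest minors are
{\it universal}: every finite simplicial complex is a retract of the set of
points with a prescribed collection of smallest minors. Recognizing these
collections is NP-hard, and no condition on subcollections of bounded size
tells whether given minors can be smallest simultaneously. For orderings of
all minors, we prove a {\it Mn\"ev-type theorem\/} already in rank two. The
strata have the homotopy types of arbitrary primary semialgebraic sets, and
deciding whether a stratum is nonempty is complete for the {\it existential
theory of the reals}.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the relative sizes of the minors of a totally positive
matrix. We show that the patterns formed by these minors, and even by the
smallest ones alone, can encode arbitrary topology and hard computational
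problems.

\medskip

The background is a well-known contrast. If one stratifies the real
Grassmannian by the signs of the Pl\"ucker coordinates, then the strata can be
as complicated as any semialgebraic set, by Mn\"ev's theorem \cite{Mn}. In the
nonnegative part of the Grassmannian this complexity disappears. Postnikov
\cite{Pos} proved that the strata there are cells, and indexed them by simple
combinatorial objects.

Farber and Postnikov \cite{FP} refined this cell decomposition by recording
how the Pl\"ucker coordinates compare with each other. They called the
resulting data an {\it arrangement of minors}, and asked for a combinatorial
description of all arrangements and for the geometry of the strata
\cite[Problem~3.2]{FP}. The question grew out of \cite{FFJM, FRS}, where equal
minors were related to incidences between points and lines.

The results of \cite{FP} on the two extreme levels of an arrangement were
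encouraging. The possible collections of largest minors are the sorted
collections. Every weakly separated collection, in the sense of Leclerc and
Zelevinsky \cite{LZ}, is a possible collection of smallest minors, and in
$Gr^+(k,n)$ with $k\leq 3$ there are no others. Other examples appear for
$k=4$, and the classification of smallest minors was left open. Subsequently,
Farber and Mandelshtam \cite{FM} studied the levels just below the largest one,
and Farber and Galashin \cite{FG} studied how far a pair of sets can be from
being weakly separated.

\medskip

We show that positivity does not protect the finer stratification from
universality. The set of points with a given collection of {\it largest\/}
minors is always contractible. For {\it smallest\/} minors, this set can
retract onto any finite simplicial complex, and it is NP-hard to decide whether
it is nonempty. Thus, unless $\mathrm{P}=\mathrm{NP}$, no efficiently testable
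generalization of weak separation describes smallest minors. For the full
stratification, we obtain arbitrary homotopy types and arbitrary algebraic
numbers already in $Gr^+(2,n)$, where both extreme levels are completely
understood.

The result on $Gr^+(2,n)$ follows the approach of Mn\"ev and Shor \cite{Sh} of
building arithmetic into a configuration. It uses equalities at many different
levels. For smallest minors we may use only one level, and we have to keep
exponentially many other minors above it. This needs a different method, which
takes up most of the paper. We store the variables in minors that do not
belong to the collection. Equalities between remote minors force inequalities
between these variables, including inequalities with a maximum or a minimum.
A Vandermonde construction then realizes all the equalities at the lowest
level.

\medskip

The paper is organized as follows.
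In Section~\ref{sec:results}, we give the definitions and state the results.
In Section~\ref{sec:two}, we treat the strata of $Gr^+(2,n)$.
In Section~\ref{sec:ineq}, we derive two inequalities for ratios of minors from
the three-term Pl\"ucker relation.
In Section~\ref{sec:flag}, we construct points of $Gr^+(k,n)$ at which certain
minors are given by a product formula and all other minors are large.
In Section~\ref{sec:systems}, we reduce our results on smallest minors to one
statement about systems of inequalities (Theorem~\ref{thm:encoding}), which we
prove in Section~\ref{sec:construction}.
Section~\ref{sec:final} lists some questions that remain open.

\section{Arrangements and their realization spaces}
\label{sec:results}

Let $[n]=\{1,\dots,n\}$. A point of the {\it positive Grassmannian\/}
$Gr^+(k,n)$ is the row space of a real $k\times n$ matrix whose maximal minors
$\Delta_I$, $I\in\binom{[n]}{k}$, are all positive. These minors are defined up
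to a common factor.

\begin{definition}
For a nonempty collection $\A\subset\binom{[n]}{k}$, let $\E(\A)$ be the set of
points of $Gr^+(k,n)$ at which the minors $\Delta_I$, $I\in\A$, are equal. The
{\it realization space\/} $\RR(\A)\subset\E(\A)$ consists of the points at
which all remaining minors are strictly larger than these. Following \cite{FP},
we call $\A$ an {\it arrangement of smallest minors\/} if
$\RR(\A)\neq\emptyset$.
\end{definition}

Here are our main results.

\begin{theorem}
\label{thm:retract}
For every nonempty finite simplicial complex $K$, there is an arrangement of
smallest minors $\A$ in some $Gr^+(k,n)$ such that the geometric realization
$|K|$ is homeomorphic to a retract of $\RR(\A)$.
\end{theorem}

In particular, a realization space can have arbitrarily many connected
components. Any finitely presented group can be a retract of its fundamental
group, and any finitely generated abelian group can be a direct summand of its
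homology in a prescribed positive degree. Universality in this retract form
also occurs for inscribed neighborly polytopes \cite{APT}.

\begin{theorem}
\label{thm:NP}
It is NP-hard to decide whether a collection $\A\subset\binom{[n]}{k}$, given
by the list of its indicator vectors, is an arrangement of smallest minors.
This remains true under the promise that either $\RR(\A)\neq\emptyset$ or
$\E(\A)=\emptyset$.
\end{theorem}

The next statement does not depend on any complexity assumption.

\begin{theorem}
\label{thm:local}
For every $h$, there is a collection $\A$ in some $\binom{[n]}{k}$ that is not
contained in any arrangement of smallest minors, although any $h$ of its
members are contained in one.
\end{theorem}

Let us turn to orderings of all minors. For an ordered partition
$\I=(\I_1,\dots,\I_l)$ of $\binom{[n]}{k}$, the {\it stratum\/}
$S_\I\subset Gr^+(k,n)$ consists of the points at which $\Delta_I$ is constant
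on each part $\I_i$, and these constants strictly increase with $i$. The
partition is an {\it arrangement of minors\/} if $S_\I\ne\emptyset$. A
{\it primary semialgebraic set\/} is a subset of $\R^d$ defined by finitely
many polynomial equations and strict inequalities with integer coefficients.
The class $\exists\R$ consists of the problems that reduce in polynomial time
to deciding whether such a set is nonempty, see \cite{SCM}.

\begin{theorem}
\label{thm:two}
For every primary semialgebraic set $\V$, there is a stratum $S_\I$ in some
$Gr^+(2,n)$ with the following properties.
\begin{enumerate}
\item $S_\I$ is homotopy equivalent to $\V$.
\item For any field $\mathbb{F}$ of real algebraic numbers, $S_\I$ has a point
over $\mathbb{F}$ if and only if $\V$ does.
\end{enumerate}
Deciding whether an ordered partition of $\binom{[n]}{2}$ is an arrangement of
minors is $\exists\R$-complete.
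\end{theorem}

For example, some arrangements of minors in $Gr^+(2,n)$ cannot be realized by
a rational matrix.

We will use the following standard fact.

\begin{lemma}
\label{lem:convex}
Let $B$ be a metrizable space, and let $U\subset B\times\R^d$ be an open set
whose fibers over $B$ are nonempty and convex. Then the projection $U\to B$ is
a homotopy equivalence.
\end{lemma}

\begin{proof}
Constant local sections can be glued to a global section by a partition of
unity. Straight segments in the fibers deform $U$ onto this section.
\end{proof}

As a first application, let us check that nothing like
Theorem~\ref{thm:retract} happens at the top level.

\begin{proposition}
The set of points of $Gr^+(k,n)$ whose collection of largest minors is a given
$\A$ is empty or contractible.
\end{proposition}

\begin{proof}
Suppose that it is nonempty. By \cite[Theorems~5.4 and~8.1]{FP}, $\A$ lies in a
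collection $S$ of $n$ sets, whose indicator vectors form a basis of $\R^n$,
such that at every point of $\E(S)$ the largest minors are exactly those in
$S$. Rescaling of columns identifies $Gr^+(k,n)$ with $\E(S)\times\R^{n-1}$,
where the second factor records $(\log\Delta_I)_{I\in S}$ up to a common
summand. Since $Gr^+(k,n)$ is a cell, $\E(S)$ is contractible. On each fiber,
the logarithms of ratios of minors are affine functions. So our set is an open
subset of $\E(S)\times\R^{n-|\A|}$ with convex fibers. They are nonempty,
because we can slightly decrease the minors in $S\setminus\A$. Now apply
Lemma~\ref{lem:convex}.
\end{proof}

\section{Case $k=2$: sums and products}
\label{sec:two}

In this section we prove Theorem~\ref{thm:two}. A {\it Shor system\/} consists
of the conditions $1=x_1<x_2<\cdots<x_N$ and some equations of the forms
$x_i+x_j=x_l$ and $x_ix_j=x_l$. We need the following normal form theorem.

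\begin{theorem} {\rm Shor \cite{Sh}, see also \cite{RG, Ver}} \
\label{thm:Shor}
From a description of a primary semialgebraic set $\V$ one can compute, in
polynomial time, a Shor system whose solution set is homotopy equivalent to
$\V$ and has points over the same fields of real algebraic numbers as $\V$.
\end{theorem}

So let $\V$ be the solution set of a Shor system. It is convenient to add a
variable $x_0=\frac12$ and the equation $x_0+x_0=x_1$.

Consider $2\times n$ matrices whose last column is $(0,\frac12)^T$ and whose
other columns are $w_u(1,\xi_u)^T$. We call $w_u$ the {\it weight\/} and
$\xi_u$ the {\it position\/} of column $u$. Then
$$
\Delta_{uv}=w_uw_v(\xi_v-\xi_u)\quad\text{and}\quad \Delta_{un}=w_u/2,
\qquad\text{for } u<v<n.
$$
For $x\in\V$, we split the first $n-1$ columns into consecutive
{\it packets}, as follows. Each packet has its own {\it offset\/} $s$, and
{\it light\/} columns have weight $1$.
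\begin{enumerate}
\item[(a)] For each $i=0,\dots,N$, take a packet of two light columns at the
positions $s$ and $s+x_i$.
\item[(b)] For each equation $x_i+x_j=x_l$, take a packet of three light
columns at the positions $s$, $s+x_i$, and $s+x_l$.
\item[(c)] For the $h$th equation $x_ix_j=x_l$, take a parameter $T_h>0$ and
three packets. Each of them has two light columns, the first at position $s$,
and a {\it heavy\/} column halfway between them. The distances between the
light columns in the three packets are $x_j,x_l,x_i$. The weights of the heavy
columns are $x_iT_h,T_h,T_h$, respectively.
\end{enumerate}
Denote the offsets by $s_1=0,s_2,s_3,\dots$. Say that the parameters
{\it grow rapidly\/} if each term of the sequence $s_2,s_3,\dots,T_1,T_2,\dots$
is sufficiently large in terms of $x$ and the preceding terms.

\begin{lemma}
\label{lem:compare}
For $x\in\V$ and rapidly growing parameters, the outcome of comparing two
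minors is given by a polynomial-time rule that depends only on the Shor system.
If the outcome is an equality, then it holds for all values of $s$ and $T$.
\end{lemma}

\begin{proof}
Each minor is a monomial in the $T_h$, which we call its {\it degree}, times an
expression in $x$ and $s$. Minors of different degrees are compared by their
degrees, in lexicographic order. Consider two minors of the same degree.

Call a minor {\it local\/} if it uses the last column, or two columns of one
packet. The equations of the system show that a local minor has the form $x_i$
or $T_hx_i/2$, with an index $i$ that can be read off from the construction.
So two local minors are compared by these indices. A local minor is smaller
than a non-local one.

Now let $\Delta_{uv}$ and $\Delta_{u'v'}$ be non-local, with $u<v$ and $u'<v'$.
If $v$ and $v'$ are in different packets, then the later packet gives the
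larger minor. Suppose that they are in the same packet. Let $c_u$ be the weight
$w_u$ with the factor $T_h$ omitted, so that $c_u$ is one of the variables
$x_i$. Since the degrees are equal, there are two cases, up to switching the
minors.
\begin{enumerate}
\item[(i)] Either $v=v'$, or both $v$ and $v'$ are light. Then $c_v=c_{v'}$,
and $u,u'$ are both light or both heavy.
\item[(ii)] The columns $v,u'$ are heavy, and the columns $u,v'$ are light.
\end{enumerate}
In both cases, comparing $c_uc_v$ with $c_{u'}c_{v'}$ amounts to comparing two
variables. If these products differ, then the larger one gives the larger
minor. If they are equal, we have to compare $\xi_v-\xi_{v'}$ with
$\xi_u-\xi_{u'}$. When $u$ and $u'$ are in different packets, the offsets decide
this. Otherwise, each of the two differences is $0$ or of the form $\pm x_i$
in case (i), and is of the form $\pm x_i/2$ in case (ii). So the signs and the
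indices decide. None of the equalities that we found depends on $s$ or $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
If the rule of Lemma~\ref{lem:compare} does not define an ordered partition,
then $\V$ is empty, and we take the partition of $\binom{[4]}{2}$ with one
part, whose stratum is also empty. Otherwise, let $\I$ be the partition that
the rule defines.

A point of $S_\I$ is represented by a unique matrix with first column $(1,0)^T$
and last column $(0,\frac12)^T$. We claim that this matrix has the above form
for a unique triple $(x,s,T)$ with $x\in\V$. We only need the comparisons
between local minors. The equalities $\Delta_{un}=\Delta_{1n}$ give weight $1$
to all light columns. The packets (a) define numbers $x_0<\cdots<x_N$, with
$x_0=\Delta_{1n}=\frac12$. The packets (b) force the additive equations, and in
particular $x_1=1$. In the packets (c), the light columns are at the prescribed
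distances and each heavy column is at the midpoint. The three heavy weights
$w,w',w''$ satisfy
$$
w'=w'',\qquad w=w''x_i,\qquad wx_j=w'x_l.
$$
Hence $x_ix_j=x_l$, and the claim follows with $T_h=w'$.

Thus $S_\I$ is the set of triples $(x,s,T)$, $x\in\V$, for which the minors are
positive and satisfy the strict inequalities of $\I$. Let $U$ be the set of
pairs $(x,s)$, $x\in\V$, that satisfy the positivity conditions and the
inequalities between minors of equal degree. These conditions do not involve
$T$ and are affine in $s$. The remaining ones are affine in the $\log T_h$. So
both projections $S_\I\to U\to\V$ have convex fibers in these coordinates, and
rapidly growing parameters show that the fibers are nonempty.
Lemma~\ref{lem:convex} gives (1). The fibers are open, so $s$ and $T$ can be
chosen rational, which gives (2).

The partition $\I$ is computed in polynomial time, so the decision problem is
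$\exists\R$-hard. It is in $\exists\R$ because a stratum of $Gr^+(2,n)$ is
given by $O(n^2)$ quadratic conditions.
\end{proof}

\section{Inequalities for ratios of minors}
\label{sec:ineq}

From now on $k$ is arbitrary. Place $1,\dots,n$ on a circle. A
{\it cyclic order\/} may be clockwise or counterclockwise. We abbreviate
$R\cup\{p\}$ to $Rp$, and set $\Delta_{Rp}=0$ if $p\in R$. For a
$(k-2)$-element set $U$ and elements $a,b,c,d\notin U$ in cyclic order, we have
the three-term Pl\"ucker relation
\begin{equation}
\label{eq:three}
\Delta_{Uac}\,\Delta_{Ubd}=\Delta_{Uab}\,\Delta_{Ucd}+\Delta_{Uad}\,\Delta_{Ubc}.
\end{equation}

Fix a point of $Gr^+(k,n)$. For $(k-1)$-element sets $R,R'$ and
$p\notin R\cup R'$, let
$$
\phi_p=\Delta_{R'p}/\Delta_{Rp}.
$$
Note that these ratios multiply if we pass from $R$ to $R'$ in several steps.
The first lemma is the simplest of Skandera's inequalities \cite{Ska}.

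\begin{lemma}
\label{lem:monotone}
Suppose that $R'$ is obtained from $R$ by replacing an element $u$ by $u'$.
If $u',p,q,u$ are in cyclic order, then $\phi_p<\phi_q$.
\end{lemma}

\begin{proof}
For $U=R\cap R'$, relation \eqref{eq:three} gives
$\Delta_{Uu'q}\Delta_{Upu}>\Delta_{Uu'p}\Delta_{Uqu}$.
\end{proof}

The second lemma forces one of two inequalities without saying which. It is the
source of all the complexity below.

\begin{lemma}
\label{lem:unimodal}
Suppose that $R'$ is obtained from $R$ by removing a set $Z$ and adding
nonempty sets $Z^-$ and $Z^+$. If $a,Z^-,Z,Z^+,c,b$ are in cyclic order, then
$$
\phi_b>\min(\phi_a,\phi_c).
$$
\end{lemma}

The main step of the proof says that the partial sums of a long Pl\"ucker
relation alternate in sign. Such inequalities go back to Gantmacher and Krein,
and were proved in general by Soskin and Vishwakarma \cite{SV}. We include a
direct argument, since we need strictness.

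\begin{proof}
Let $S=R\cap R'$ and $q=|Z|$. Pick $z\in Z^-$, and let
$B=(Z^-\cup Z^+\cup\{a,b,c\})\setminus\{z\}$. List $B$ around the circle as
$v_1,\dots,v_{q+2}$, beginning with $Z^+$ and continuing with $c,b,a$. Suppose
that a set $W$ consists of $S$, some $s$ elements of $Z$, and the first $i$ and
the last $j$ elements of $B$, where $s+i+j=q$. Define $\mu(W)\in\R^B$ by
$$
\mu_v(W)=\Delta_{Wv}\,\Delta_{(S\cup B)\setminus\{v\}}.
$$
If $s=0$, then $\mu(W)$ has equal positive entries at $v_{i+1}$ and $v_{i+2}$,
and zeros elsewhere. If $s>0$, write $W=Uw$ with $w\in Z$, and let $p=v_{i+1}$
and $p'=v_{q+2-j}$. For all $v\in B$, we have
$$
\Delta_{Upp'}\,\Delta_{Uwv}=\Delta_{Uwp}\,\Delta_{Up'v}+\Delta_{Uwp'}\,\Delta_{Upv}.
$$
Indeed, this is trivial for $v\in Upp'$, and otherwise it is \eqref{eq:three}
for $w,p,v,p'$. So $\mu(W)$ is a positive combination of $\mu(Up)$ and
$\mu(Up')$.

Iterating, we see that $\mu=\mu(R)$ is a combination of the indicator vectors
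of all the pairs $\{v_i,v_{i+1}\}$, with positive coefficients. Since $c,b,a$
are consecutive in the list and $c\ne v_1$, we get $\mu_b<\mu_a+\mu_c$. On the
other hand, \eqref{eq:three} for $U=R'\setminus\{z\}$ and $c,b,a,z$ says that
$\phi_b\mu_b=\phi_a\mu_a+\phi_c\mu_c$. The claim follows.
\end{proof}

\section{Matrices with prescribed flag minors}
\label{sec:flag}

Let $n=2mQ$ and $k=mQ+1$. Split $[n]$ into $m$ intervals of length $2Q$, called
{\it blocks}. Let $e=(e_X)$ be an integer vector indexed by the blocks, with
$|e_X|\le Q$. Define $I(e)$ as the set that consists of the first $Q+e_X$
elements of each block $X$. It has $k$ elements if $\sum e_X=1$. In this case
we call $\Delta_{I(e)}$ a {\it flag minor}. These are the usual invariants of a
configuration of $m$ flags, cf.\ \cite{FoG}.

Choose real {\it nodes\/} $x_1,\dots,x_n$ such that $x_u<x_v$ whenever $u<v$
lie in different blocks. Within a block the nodes may come in any order and may
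coincide. Also choose positive {\it weights\/} $w_X(j)$, for all blocks $X$ and
integers $|j|\le Q$. Define
$$
F(e)=\prod_X w_X(e_X)\ \prod (x_v-x_u),
$$
where the second product is over the pairs $u<v$ in $I(e)$ that lie in
different blocks.

\begin{lemma}
\label{lem:flag}
There is a point of $Gr^+(k,n)$ whose flag minors are $\Delta_{I(e)}=F(e)$,
and whose other minors are larger than all the flag minors. If the nodes and
weights depend continuously on a point of a compact space, then this point of
$Gr^+(k,n)$ can be chosen continuously.
\end{lemma}

\begin{proof}
Let $\gamma(x)=(1,x,\dots,x^{k-1})^T$. For a block $X=\{u_1<\cdots<u_{2Q}\}$,
let column $u_p$ of a matrix $M$ be the divided difference
$\gamma[x_{u_1},\dots,x_{u_p}]$, multiplied by $w_X(p-Q)/w_X(p-1-Q)$. For
distinct nodes, this divided difference is
$\gamma(x_{u_p})/\prod_{i<p}(x_{u_p}-x_{u_i})$ plus a combination of the
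$\gamma(x_{u_i})$ with $i<p$. The Vandermonde formula then gives
$\Delta_{I(e)}(M)=F(e)/\prod_X w_X(-Q)$. Both sides are polynomial in the nodes,
so this also holds when some of them coincide. We remove the constant factor
by rescaling a row.

The other minors of $M$ need not be positive. We fix this with a unipotent
one-parameter subgroup, as is usual in total positivity \cite{Lu}. Let $E$ be
the $n\times n$ matrix with $E_{u,u+1}=1$ when $u$ and $u+1$ are in the same
block, and with zeros elsewhere. The minors of $M\exp(\tau E)$ satisfy
$$
\frac{d}{d\tau}\Delta_J=\sum_{J'}\Delta_{J'},
$$
where $J'$ runs over the sets obtained from $J$ by moving one element one step
to the left, to a free place in its block. So the flag minors are constant. For
any other $J$, let $I(e)$ be the set with the same number of elements in each
block. By induction, $\Delta_J$ is a polynomial in $\tau$ of degree
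$\sum_{u\in J}u-\sum_{u\in I(e)}u>0$, with a positive leading coefficient. It
remains to take $\tau$ large. For a compact family, one value of $\tau$ is
enough.
\end{proof}

Let $\one_X$ be the unit vector of a block $X$, and let $p_X$ be the $(Q+1)$st
element of $X$. If $\sum_Y e_Y=0$ and $e_X=0$, then
$I(e+\one_X)=I(e)\cup\{p_X\}$, and the definition of $F$ gives
\begin{equation}
\label{eq:ratio}
\frac{F(e+\one_X)}{F(\one_X)}=\frac{F(e)}{F(0)}\,\Phi_e(x_{p_X}),
\qquad\text{where }\
\Phi_e(x)=\frac{\prod_{u\in I(e)\setminus I(0)}|x-x_u|}
{\prod_{u\in I(0)\setminus I(e)}|x-x_u|}.
\end{equation}

\section{Max-min systems}
\label{sec:systems}

\begin{definition}
A {\it max-min system\/} in real variables $t_1,\dots,t_N$ is a finite nonempty
set $\Sigma$ of constraints of the forms
$$
t_b<\max(t_a,t_c)\qquad\text{and}\qquad t_b>\min(t_a,t_c),
$$
with $a,b,c$ distinct. Its solution set $\Sol(\Sigma)$ is a subset of
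$\R^N/\R(1,\dots,1)$.
\end{definition}

\begin{theorem}
\label{thm:encoding}
Given a max-min system $\Sigma$, one can construct in polynomial time numbers
$k,n$ and a collection $\A_\kappa\subset\binom{[n]}{k}$ of seven sets for each
constraint $\kappa\in\Sigma$, with the following property. There is a
continuous map $\pi:Gr^+(k,n)\to\R^N/\R(1,\dots,1)$ such that, for every
subsystem $\Sigma'\subset\Sigma$ and
$\A(\Sigma')=\bigcup_{\kappa\in\Sigma'}\A_\kappa$, we have:
\begin{enumerate}
\item $\pi$ maps $\E(\A(\Sigma'))$ into $\Sol(\Sigma')$.
\item For any compact set $\Omega\subset\Sol(\Sigma')$, there are $\Lambda>0$
and a continuous map $\iota:\Omega\to\RR(\A(\Sigma'))$ such that
$\pi(\iota(t))=\Lambda t$.
\end{enumerate}
\end{theorem}

We prove this in the next section. Let us first deduce the main results.

\begin{proof}[Proof of Theorem~\ref{thm:NP}]
The {\it betweenness problem\/} asks, for a list of triples $(a,b,c)$ of
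distinct elements of $[N]$, whether some total order of $[N]$ puts $b$ between
$a$ and $c$ for every triple. It is NP-complete \cite{Op}. For each triple,
include both $t_b<\max(t_a,t_c)$ and $t_b>\min(t_a,t_c)$ in $\Sigma$. The
inequalities are strict, so a solution can be perturbed to have distinct
coordinates. Thus the order exists if and only if $\Sol(\Sigma)\ne\emptyset$.
By Theorem~\ref{thm:encoding}, $\RR(\A(\Sigma))$ is nonempty in this case, and
$\E(\A(\Sigma))$ is empty otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Take $N>\max(h,2)$, and let $\Sigma$ consist of $t_i<\max(t_{i+1},t_{i+2})$ for
$i\in\Z/N\Z$. A largest coordinate violates its constraint, so
$\E(\A(\Sigma))=\emptyset$. If we omit the constraint for $i=N$, then
$t=(1,\dots,N)$ is a solution. By symmetry, every proper subsystem $\Sigma'$ is
solvable, and so $\A(\Sigma')$ is an arrangement of smallest minors. Any $h$
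members of $\A(\Sigma)$ lie in such an $\A(\Sigma')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:retract}]
We may replace $K$ by its barycentric subdivision together with an isolated
vertex. Then $K$ has a non-edge, and a set of vertices is a face if and only if
it contains no non-edge. Let $[N]$ be the set of vertices. Consider the system
$\Sigma$ in the variables $t_1,\dots,t_N,s_2,\dots,s_N$ given by
$$
s_i>\min(s_{i-1},t_i)\quad\text{for }2\le i\le N,\qquad
s_N<\max(t_i,t_j)\quad\text{for non-edges }\{i,j\},
$$
where $s_1$ stands for $t_1$.

For a solution, let $\theta$ be the minimum of $\max(t_i,t_j)$ over all
non-edges. Then $\theta>s_N>\min_i t_i$, so $\{i\mid t_i<\theta\}$ is a
nonempty face. The barycentric coordinates proportional to
$\max(\theta-t_i,0)$ define a continuous map $\rho:\Sol(\Sigma)\to|K|$, which
is invariant under positive scaling.

Conversely, for a point of $|K|$ with barycentric coordinates $p_i$, let
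$$
t_i=-p_i,\qquad s_i=\min(t_1,\dots,t_i)+\frac{i}{2N^2}\quad (i\ge 2).
$$
The constraints of the first kind clearly hold. For a non-edge, we have
$\max(t_i,t_j)=0$, whereas $s_N\le-\frac1N+\frac1{2N}<0$. So we get a continuous
map $f:|K|\to\Sol(\Sigma)$. On its image $\theta=0$, and hence
$\rho\circ f$ is the identity.

Apply Theorem~\ref{thm:encoding} with $\Omega=f(|K|)$. The composition of
$\iota\circ f:|K|\to\RR(\A(\Sigma))$ and $\rho\circ\pi:\RR(\A(\Sigma))\to|K|$
is the identity of $|K|$.
\end{proof}

\section{Construction of arrangements of smallest minors}
\label{sec:construction}

In this section we prove Theorem~\ref{thm:encoding}. We write a constraint
$\kappa\in\Sigma$ as
$$
\sigma t_b<\max(\sigma t_a,\sigma t_c),\qquad \sigma=\pm1.
$$
The symbols $\sigma,a,b,c$ always refer to the constraint under discussion.

\subsection{Blocks and tests}
We use the blocks of Section~\ref{sec:flag}, with $Q$ to be chosen later. They
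come in groups. The first $N+2$ groups are single blocks
$V_0,V_1,\dots,V_{N+1}$. After them, each constraint $\kappa$ gets its own
group of five blocks
$$
A,\ Z^-,\ Z,\ Z^+,\ C.
$$
Every group is followed by one more block, called a {\it spacer}. The blocks
$V_i$ and all the blocks $A$ and $C$ are called {\it terminals}. On the circle,
each gap between consecutive terminals consists of one spacer or of one triple
$Z^-,Z,Z^+$. Define
$$
y_X=\Delta_{I(\one_X)}\ \text{ for terminals }X,\qquad
\pi=(\log y_{V_1},\dots,\log y_{V_N}).
$$

Each constraint has two {\it small tests\/} $\{A,V_a\}$ and $\{C,V_c\}$, and
one {\it big test\/} $\{A,C,V_b\}$. The terminals of a test cut the remaining
blocks into two or three {\it arcs}. The arc $Z^-,Z,Z^+$ of a big test is
called {\it short}. All other arcs are {\it long}. A long arc has a
{\it near end\/} $A$ or $C$, and a {\it far end\/} $V_i$. We read it starting
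from the near end. It contains $V_0$ or $V_{N+1}$, and hence at least two
spacers.

We now introduce integer parameters. Each block $X$ other than $Z^\pm$ has a
parameter $d_X$. We set $d_{Z^\pm}=0$, and call $d_X$ the {\it default value\/}
of $X$. Each long arc $\alpha$ has a parameter $\ell_\alpha$, and each short
arc has two parameters $\ell^-$ and $\ell^+$. We require:
\begin{enumerate}
\item[(P1)] $\sigma d_X<0$ for $X=A,Z,C$, and $d_X>0$ for the spacers and the
$V_i$.
\item[(P2)] $\sigma\ell_\alpha<0$ in the small tests, and
$\sigma\ell_\alpha>0$, $\sigma\ell^\pm>0$ in the big tests.
\item[(P3)] All $|\ell_\alpha|$ and $|\ell^\pm|$ exceed $\sum_X|d_X|$.
\end{enumerate}

Blocks also have {\it special values}. Those of a terminal are $0$ and $1$.
A long arc $\alpha$ gives special values to its first spacer $X$ and its last
spacer $X'$, namely,
$$
d_X+\ell_\alpha\qquad\text{and}\qquad
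d_{X'}-\ell_\alpha-\sum_{Y\in\alpha}d_Y.
$$
A short arc gives the special values $\ell^-$, $-\ell^--\ell^+$, $\ell^+$ to
its blocks $Z^-,Z,Z^+$.

For a test $g$, let $e^g$ be the vector that has zeros at the terminals of $g$,
the special values given by the arcs of $g$, and default values elsewhere. The
entries of $e^g$ add up to zero on each arc of $g$. Conditions (P1)--(P3) imply
the following.
\begin{itemize}
\item[$(*)$] Along a long arc of $g$, the partial sums of $\sigma e^g$ are
nonpositive if $g$ is small, and nonnegative if $g$ is big.
\end{itemize}
Indeed, blocks can precede the first spacer only in a small test, and there
(P1) applies. From the first spacer on, $\ell_\alpha$ determines the sign,
until the sum returns to zero at the last spacer, which ends the arc.

The collection of Theorem~\ref{thm:encoding} is
$$
\A_\kappa=\{I(e^g+\one_X)\mid g\text{ is a test of }\kappa,\ X\in g\}.
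$$

\subsection{Choice of parameters}
A {\it selection\/} assigns to each block its default value or one of its
special values, with at most $10$ special values in total. The sum of the
selected values is a linear form in the parameters plus a constant between $0$
and $10$. The constant is the number of terminals with value $1$. Our last
requirement is:
\begin{enumerate}
\item[(P4)] If the linear form of a selection is not identically zero, then its
absolute value is at least $10$. The default and special values of each block
are distinct integers.
\end{enumerate}

Such parameters of polynomial size can be found in polynomial time. There are
$O(N+|\Sigma|)$ special values, and so there are polynomially many selections.
List their nonzero linear forms, together with the differences of two values of
each non-terminal block. Choose the parameters one at a time, the $d_X$ first,
subject to (P1)--(P3), so that no form in the list vanishes. At each step we
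only have to avoid one number for each form whose last variable is being
chosen. Finally, multiply all parameters by $10$.

Let $Q$ be the largest absolute value of a default or special value. This
completes the construction of $k$, $n$, and the $\A_\kappa$.

Fix a subsystem $\Sigma'$. Define the {\it cost\/} of an integer $j$ at a block
$X$ to be
\begin{itemize}
\item $0$, if $j$ is the default value;
\item $1$, if $j$ is a special value of a terminal, or is given by an arc of a
big test of $\Sigma'$;
\item $2$, if $j$ is given by an arc of a small test of $\Sigma'$;
\item $11$, otherwise.
\end{itemize}
The cost of a vector is the sum of the costs of its entries. The next lemma
says that parts of different tests cannot be combined cheaply.

\begin{lemma}
\label{lem:cost}
Every vector $e$ with $\sum e_X=1$ has cost at least $10$. Equality holds if
and only if $I(e)\in\A(\Sigma')$.
\end{lemma}

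\begin{proof}
For a test $g$ of $\Sigma'$ and $X\in g$, the cost of $e^g+\one_X$ is
$2+4\cdot2=10$ if $g$ is small, and $3+4+3=10$ if $g$ is big.

Conversely, suppose that $e$ has cost at most $10$. Then $e$ is a selection. By
(P4), its linear form vanishes identically, and exactly one terminal has value
$1$. The coefficients of the $\ell_\alpha$ and $\ell^\pm$ show that, for each
arc, $e$ contains either all or none of the special values given by this arc.
In the first case we say that the arc is {\it used}.

If $X$ is a spacer or a block $Z$, then the coefficient of $d_X$ is $1$ minus
the number of used arcs that contain $X$. Hence every gap between consecutive
terminals lies in exactly one used arc, that is, the used arcs subdivide the
circle. For a terminal $X$, the coefficient of $d_X$ shows that $e_X$ is special
if and only if $X$ is an endpoint in this subdivision. Each arc costs at least
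$2$, and each endpoint costs $1$. So there are at most three used arcs.

There are at least two, since an arc has distinct ends. If there are exactly
two, then they have the same ends. Since $a,b,c$ are distinct, they are the arcs
of a small test. Suppose that there are three. A long arc has exactly one end
among the $V_i$, a short arc has none, and two short arcs have no common end.
So we have one short arc, with ends $A$ and $C$, and two long arcs with a common
far end. The far end of an arc from $A$ is $V_a$ or $V_b$, and that of an arc
from $C$ is $V_c$ or $V_b$. Thus these are the arcs of the big test. In both
cases $e=e^g+\one_X$ for a test $g$ of $\Sigma'$ and some $X\in g$.
\end{proof}

\subsection{From equal minors to solutions}

\begin{proof}[Proof of Theorem~\ref{thm:encoding}(1)]
Take a point of $\E(\A(\Sigma'))$ and a test $g$ of a constraint in $\Sigma'$.
Let $(R,R')=(I(0),I(e^g))$ if $\sigma=1$, and $(R,R')=(I(e^g),I(0))$ if
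$\sigma=-1$. For $X\in g$, let $\phi_X=\Delta_{R'p_X}/\Delta_{Rp_X}$. Since the
minors of the test are equal, the $\phi_X$ are proportional to the
$y_X^{-\sigma}$.

To get from $R$ to $R'$, we add elements in the blocks with $\sigma e^g_X>0$
and remove elements in the blocks with $\sigma e^g_X<0$. On each long arc, we
do this by successively replacing the $i$th removed element $u$ by the $i$th
added element $u'$, counting from the near end.

Let $g=\{A,V_a\}$. By $(*)$, the element $u$ is closer to the near end than
$u'$. So $u',p_{V_a},p_A,u$ are in cyclic order. Applying
Lemma~\ref{lem:monotone} at each step, we get $\phi_{V_a}<\phi_A$. The same
argument works for $\{C,V_c\}$. Hence
$$
y_A^\sigma<y_{V_a}^\sigma\qquad\text{and}\qquad y_C^\sigma<y_{V_c}^\sigma.
$$

Let $g$ be the big test. First make all the changes on the short arc. By
Lemma~\ref{lem:unimodal}, the ratios for this step satisfy
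$\phi_{V_b}>\min(\phi_A,\phi_C)$. On the long arcs, $u'$ is now closer to the
near end than $u$. So $u',p_X,p_{V_b},u$ are in cyclic order for both $X=A$ and
$X=C$. By Lemma~\ref{lem:monotone}, each of the remaining steps multiplies
$\phi_{V_b}$ by a larger factor than $\phi_A$ and $\phi_C$. Thus the inequality
persists, and
$$
y_{V_b}^\sigma<\max(y_A^\sigma,y_C^\sigma)<\max(y_{V_a}^\sigma,y_{V_c}^\sigma).
$$
Taking logarithms, we obtain the constraint.
\end{proof}

\subsection{From solutions to smallest minors}

\begin{proof}[Proof of Theorem~\ref{thm:encoding}(2)]
We will choose nodes and weights that depend continuously on $t\in\Omega$, and
apply Lemma~\ref{lem:flag}. The implied constants below depend only on $\Sigma$
and the integer parameters.

\medskip
{\it Step 1: the nodes.}
Number the blocks outside the short arcs by consecutive integers, and let all
nodes of such a block $X$ be equal to its number $x_X$. To describe the nodes of
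a short arc, shift the coordinate so that $x_A=0$ and $x_C=1$. We use three real
numbers, which are separate for each constraint:
\begin{equation}
\label{eq:range}
0<\zeta<1,\qquad 0<z^-<\frac{\zeta}{3},\qquad \frac{2+\zeta}{3}<z^+<1.
\end{equation}
In the block $Z$, the $|d_Z|$ elements at which $I(d)$ differs from $I(0)$ get
the node $\frac12$, and all other elements get the node $\zeta$. Let $g$ be the
big test. In the block $Z^\pm$, one of the elements at which $I(e^g)$ differs
from $I(0)$ gets the node $z^\pm$. All other nodes of $Z^-$ are $\zeta/3$, and
all other nodes of $Z^+$ are $(2+\zeta)/3$. Nodes of different blocks are then
in the correct order.

For any test $g'\neq g$, the vector $e^{g'}$ has default values on this short
arc. Therefore, the function $\Phi_{e^{g'}}$ in \eqref{eq:ratio} does not depend
on $\zeta,z^-,z^+$. This lets us treat the constraints independently. For the
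constraints outside $\Sigma'$, we fix the three numbers arbitrarily.

\medskip
{\it Step 2: the equalities within a test.}
We look for nodes and positive numbers $y_X$ such that, for each test $g$ of
$\Sigma'$,
\begin{equation}
\label{eq:tie}
y_X\,\Phi_{e^g}(x_X)\ \text{ is the same for all }X\in g.
\end{equation}
Represent $t$ by the vector with coordinate sum zero, and let
$y_{V_i}=\exp(\Lambda t_i)$ for $1\le i\le N$, where $\Lambda$ is large. For the
small tests, \eqref{eq:tie} defines $y_A$ and $y_C$ as constant positive
multiples of $y_{V_a}$ and $y_{V_c}$. Set $y_X=1$ for the remaining terminals.

Let $g$ be a big test of $\Sigma'$. In the shifted coordinate, its terminals
have the nodes $0$, $1$, and $\xi=x_{V_b}\le-1$. Let $r=|d_Z|$ and
$r^\pm=|\ell^\pm|$. Then
$$
\Phi_{e^g}(x)^\sigma=|(x-z^-)(x-z^+)|\,\psi(x),\qquad
\psi(x)=\vartheta(x)\,
\frac{\left|x-\frac{\zeta}{3}\right|^{r^--1}\left|x-\frac{2+\zeta}{3}\right|^{r^+-1}}
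{|x-\zeta|^{r^-+r^+-r}},
$$
where $\vartheta$ collects the factors with fixed nodes. It is finite and
positive at $0$, $1$, and $\xi$. Since $r^\pm>r$ by (P3), we have
$$
\frac1{\psi(0)}=O(\zeta^2),\qquad \frac1{\psi(1)}=O((1-\zeta)^2),\qquad
\psi(\xi)=O(1).
$$
Define
$$
\eta_a=\exp(\sigma\Lambda(t_a-t_b)),\quad
\eta_c=\exp(\sigma\Lambda(t_c-t_b)),\quad
\delta=\frac{1}{\eta_a+\eta_c},\quad \zeta=\eta_a\delta.
$$
Because $t$ satisfies the constraint, $\delta\to0$ as $\Lambda\to\infty$,
uniformly on $\Omega$. The number $\zeta$ records which of the two alternatives
in the constraint holds. Since $1-\zeta=\eta_c\delta$, we get
$$
\lambda_0:=\frac{y_{V_b}^\sigma\,\psi(\xi)}{y_A^\sigma\,\psi(0)}=O(\zeta\delta),
\qquad
\lambda_1:=\frac{y_{V_b}^\sigma\,\psi(\xi)}{y_C^\sigma\,\psi(1)}=O((1-\zeta)\delta).
$$

The polynomial
$$
P(x)=\frac{x(x-1)}{\xi(\xi-1)}+\lambda_0\,\frac{(x-1)(x-\xi)}{\xi}
+\lambda_1\,\frac{x(x-\xi)}{1-\xi}
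$$
takes the positive values $\lambda_0,\lambda_1,1$ at the points $0,1,\xi$. For
$0<x<1$, we have
$$
\frac{P(x)}{x(1-x)}=-\frac{1}{\xi(\xi-1)}
+O\Bigl(\frac{\lambda_0}{x}+\frac{\lambda_1}{1-x}\Bigr).
$$
At $x=\zeta/3$ and at $x=(2+\zeta)/3$, the error term is $O(\delta)$. Fix
$\Lambda$ so large that $P$ is negative at these two points, for all $t\in\Omega$
and all constraints of $\Sigma'$. Then $P$ has two simple roots $z^-$ and $z^+$
in the ranges \eqref{eq:range}, and they depend continuously on $t$. With this
choice, $P$ is a positive multiple of $(x-z^-)(x-z^+)$. The product
$y_X^\sigma\,\psi(x_X)P(x_X)$ is the same for the three terminals of $g$, which
is \eqref{eq:tie}.

\medskip
{\it Step 3: the weights.}
Start with all weights equal to $1$, and adjust the weight $w_X(1)$ of each
terminal so that $F(\one_X)=y_X$. By \eqref{eq:ratio} and \eqref{eq:tie}, for
each test $g$ of $\Sigma'$, the numbers $F(e^g+\one_X)$, $X\in g$, are now
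equal. Choose a long arc $\alpha$ of $g$, and let $Y$ be its first spacer. By
(P3) and (P4), the weight $w_Y(d_Y+\ell_\alpha)$ occurs neither in the
$F(\one_X)$ nor in the minors of any other test. Adjust it to make the common
value for $g$ equal to $1$.

Finally, multiply each weight $w_X(j)$ by $\Gamma^{c}$, where $c$ is the cost of
$j$ at $X$. By Lemma~\ref{lem:cost}, we then have $F(e)=\Gamma^{10}$ for
$I(e)\in\A(\Sigma')$, while all other flag minors are multiplied by at least
$\Gamma^{11}$. Since $\Omega$ is compact, one large $\Gamma$ makes the latter
exceed $\Gamma^{10}$ for all $t$. Lemma~\ref{lem:flag} now gives a continuous
map $\iota:\Omega\to\RR(\A(\Sigma'))$. The values $0$ and $1$ of a terminal have
the same cost, so all the $F(\one_{V_i})$ were multiplied by the same factor.
Thus $\pi(\iota(t))=\Lambda t$.
\end{proof}

\section{Final remarks}
\label{sec:final}

\subsection{Fixed rank}
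In our construction $n=2k-2$, and $k$ grows with the system. For $k\le3$,
arrangements of smallest minors can be recognized in polynomial time, by
\cite[Theorem~5.6]{FP}. We do not know the complexity of the problem for a fixed
$k\ge4$, or the least $k$ for which a realization space can be disconnected.

\subsection{Algebraic universality for smallest minors}
Theorems~\ref{thm:retract} and~\ref{thm:NP} give retracts and NP-hardness,
whereas Theorem~\ref{thm:two} gives homotopy equivalences and
$\exists\R$-completeness. We have not determined the homotopy type of
$\RR(\A(\Sigma))$. Also, our realization needs each constraint to hold with a
large margin, so the tests cannot express polynomial equations. It would be
interesting to know whether recognizing arrangements of smallest minors is
$\exists\R$-hard, and whether each of them can be realized by a rational matrix.

\begin{thebibliography}{FFJM}

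\bibitem[APT]{APT} K.~Adiprasito, A.~Padrol, L.~Theran,
Universality theorems for inscribed polytopes and Delaunay triangulations,
{\it Discrete Comput.\ Geom.} {\bf 54} (2015), 412--431.

\bibitem[FFJM]{FFJM} M.~Farber, M.~Faulk, C.~R.~Johnson, E.~Marzion,
Equal entries in totally positive matrices, arXiv:1309.4186.

\bibitem[FG]{FG} M.~Farber, P.~Galashin,
Weak separation, pure domains and cluster distance, arXiv:1612.05387.

\bibitem[FM]{FM} M.~Farber, Y.~Mandelshtam,
Arrangements of minors in the positive Grassmannian and a triangulation of the
hypersimplex, arXiv:1509.02600.

\bibitem[FP]{FP} M.~Farber, A.~Postnikov,
Arrangements of equal minors in the positive Grassmannian,
{\it Adv.\ Math.} {\bf 300} (2016), 788--834; arXiv:1502.01434.

\bibitem[FRS]{FRS} M.~Farber, S.~Ray, S.~Smorodinsky,
On totally positive matrices and geometric incidences, arXiv:1309.4542.

\bibitem[FoG]{FoG} V.~Fock, A.~Goncharov,
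Moduli spaces of local systems and higher Teichm\"uller theory,
{\it Publ.\ Math.\ IH\'ES} {\bf 103} (2006), 1--211.

\bibitem[LZ]{LZ} B.~Leclerc, A.~Zelevinsky,
Quasicommuting families of quantum Pl\"ucker coordinates,
{\it Amer.\ Math.\ Soc.\ Transl.\ Ser.~2} {\bf 181} (1998), 85--108.

\bibitem[Lu]{Lu} G.~Lusztig,
Total positivity in reductive groups, in {\it Lie Theory and Geometry},
Progr.\ Math.\ 123, Birkh\"auser, 1994, 531--568.

\bibitem[Mn]{Mn} N.~E.~Mn\"ev,
The universality theorems on the classification problem of configuration
varieties and convex polytopes varieties, in {\it Topology and Geometry:
Rohlin Seminar}, Lecture Notes in Math.\ 1346, Springer, 1988, 527--543.

\bibitem[Op]{Op} J.~Opatrny,
Total ordering problem, {\it SIAM J.\ Comput.} {\bf 8} (1979), 111--114.

\bibitem[Pos]{Pos} A.~Postnikov,
Total positivity, Grassmannians, and networks, arXiv:math/0609764.

\bibitem[RG]{RG} J.~Richter-Gebert,
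{\it Realization Spaces of Polytopes}, Lecture Notes in Math.\ 1643,
Springer, 1996.

\bibitem[SCM]{SCM} M.~Schaefer, J.~Cardinal, T.~Miltzow,
The existential theory of the reals as a complexity class: a compendium,
arXiv:2407.18006.

\bibitem[Sh]{Sh} P.~W.~Shor,
Stretchability of pseudolines is NP-hard, in {\it Applied Geometry and Discrete
Mathematics}, DIMACS Ser.\ 4, Amer.\ Math.\ Soc., 1991, 531--554.

\bibitem[Ska]{Ska} M.~Skandera,
Inequalities in products of minors of totally nonnegative matrices,
{\it J.\ Algebraic Combin.} {\bf 20} (2004), 195--211.

\bibitem[SV]{SV} D.~Soskin, P.~K.~Vishwakarma,
Pl\"ucker inequalities for weakly separated coordinates in totally nonnegative
Grassmannian, arXiv:2310.12916.

\bibitem[Ver]{Ver} E.~Verkama,
Repairing the universality theorem for 4-polytopes, 2023.

\end{thebibliography}

\end{document}
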